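# Minimal filters for continuous-mode multi-photon states

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many variables a filter needs when a $d$-level open quantum system is driven by a continuous-mode multi-photon state, which may be entangled in time. We attach a rank $r$ to the input state and give an exact filter consisting of $r$ linear vector equations, for homodyne detection and for photon counting. For analytic wavefunctions and almost every system, we prove that the least dimension of any continuous filter, linear or not, is exactly $2dr-2$. For $n$ photons with linearly independent pulse shapes this is $2^{n+1}d-2$, whereas the hierarchy of Song, Zhang and Xi has about $4^nd^2$ real variables. For a correlated Gaussian photon pair, no finite-dimensional filter exists. We also show that a small error removes the exponential growth: $n$ Gaussian pulses with arbitrary arrival times can be filtered to accuracy $\varepsilon$, uniformly in time, with $n^{O(\log(n/\varepsilon))}$ equations.

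## 1. Introduction

Light scattered by an atom or a cavity carries information about the scatterer. A quantum filter turns a continuous measurement of this light into the conditional state of the system [2]. In feedback control the filter must run in real time, so its size matters.

For non-Gaussian light, the system becomes correlated with the part of the field that has yet to arrive, and the filter has to track these correlations. Filters are known for single photons [3] and Fock states [4, 5]. Song, Zhang and Xi [1] treated the states $B^*(\xi_1)\cdots B^*(\xi_n)|0\rangle$ with arbitrary pulse shapes and obtained $2^n(2^n+1)/2$ coupled matrix equations. Other approaches replace the input by a cascaded source [7, 8, 9], or propagate conditional state vectors, as in [5] for Fock states and [6] for photon pairs. Master equations for general $n$-photon states appear in [10]. These constructions give upper bounds on the size of a filter.

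Lower bounds belong to realization theory, a classical example being the cubic sensor [11]. In the quantum setting, [12] introduces the estimation algebra, [13] gives a Lie-algebraic criterion for the dimension of the manifold explored by diffusive trajectories, and [14] reduces filters by linear observability. Emerson [15] uses a Hankel rank test to decide which single-mode polynomial oscillators have finite-dimensional smooth filters. To our knowledge, the minimal dimension of a multi-photon filter has not been determined.

In this paper we determine it in terms of a rank $r$ of the input state.

- Theorem 4.1 gives an exact filter with $r$ vector equations. It extends the conditional-vector description of [5, 6] and supplies the upper bound.
- Theorems 4.2 and 4.4, the main results, show that the minimal dimension is $2dr-2$ for both measurement schemes, including when $r=\infty$. Their hypotheses on the system hold generically (Proposition 4.5).
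- The two-level atom studied in [1] is not generic. Theorem 4.3 shows that its minimal dimension is still of order $2^n$.
- Theorem 4.7 gives approximate filters for all multi-photon states, of quasi-polynomial size for the Gaussian pulses used in [1].

As in [1], we assume one field channel, pure initial states and perfect detection.

Section 2 sets up the model and defines the dimension of a filter. Section 3 presents the two-photon case, and Section 4 treats any number of photons. Section 5 concludes. The lower bounds are proved in the Appendix.

*Notation.* $M_d$ is the algebra of complex $d\times d$ matrices, with matrix units $E_{jk}$. The adjoint of $X$ is $X^*$ and its traceless part is $X^\circ$. We write $\mathfrak s$ for $\mathfrak{sl}_d(\mathbb C)$, which is simple as a real Lie algebra. To *generate* $\mathfrak s$ always means to generate it as a real Lie algebra.

## 2. Preliminaries

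This section describes the model and poses the problem.

### 2.1. Quantum systems

The system has Hilbert space $\mathbb C^d$, $d\ge2$, and initial unit vector $\eta$. It is specified by a unitary $S$, a coupling operator $L$ and a Hamiltonian $H$. Put $K=-\mathrm iH-\frac12L^*L$. The joint evolution obeys the Hudson–Parthasarathy equation [16]

$$dU=\{(S-I)\,d\Lambda+L\,dB^*-L^*S\,dB+K\,dt\}U,\qquad U(0)=I. \tag{2.1}$$

A vector in the Fock space $\mathsf F$ is a sequence $\Phi=(\phi_k)_{k\geq0}$ of symmetric wavefunctions $\phi_k\in L^2(\mathbb R_+^k)$, with $\|\Phi\|^2=\sum_k\|\phi_k\|^2/k!$. Exponential vectors are $e(f)=(f^{\otimes k})_k$. The annihilation operators are

$$(b(t)\Phi)_k=\phi_{k+1}(t,\cdot),\qquad B(f)=\int\bar f(t)b(t)\,dt .$$

We have $\mathsf F=\mathsf F_{\le t}\otimes\mathsf F_{>t}$. Let $\Pi_t:\mathsf F\to\mathsf F_{>t}$ restrict each $\phi_k$ to $(t,\infty)^k$.

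### 2.2. Quantum filtering

The observed process $Y$ is $U^*(B+B^*)U$ for homodyne detection and $U^*\Lambda U$ for photon counting. Let $(\mathcal Y_t,\mu_t)$ be the space of records on $[0,t]$. For homodyne detection it consists of the continuous paths starting at $0$, with the uniform topology and Wiener measure. For photon counting it is the disjoint union of the simplices $\{0<t_1<\dots<t_k<t\}$, with Lebesgue measure.

The chaos expansion identifies $\mathsf F_{\le t}$ with $L^2(\mu_t)$ and turns the measured field operators into multiplication operators [16]. Thus $U(t)(\eta\otimes\Phi)$ is a function $\Psi_t(y)\in\mathbb C^d\otimes\mathsf F_{>t}$ of the record $y$. The record has law $\|\Psi_t\|^2\mu_t$, and the conditional state of the system is

$$\rho_t=\frac{\operatorname{Tr}_{\mathsf F_{>t}}|\Psi_t\rangle\langle\Psi_t|}{\|\Psi_t\|^2}. \tag{2.2}$$

The conditional expectation computed in [1] is $\pi_t(X)=\operatorname{Tr}[\rho_tX]$.

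**Definition 2.1.** A *filter of dimension $q$ at time $t$* is a continuous map $z$ from $\mathcal Y_t$ to a $q$-dimensional manifold such that, for each $s>t$,

$$\rho_s=h_s(z(y),y')\quad\text{almost surely}.$$

Here $y$ is the record on $[0,t]$, $y'$ is the record of increments on $(t,s]$, and $h_s$ is measurable and continuous in its first argument. Let $q_{\min}(t)$ be the least such $q$, or $\infty$ if there is none.

*Remark 1.* Since $Y$ is scalar, the definition covers recursive homodyne filters $dz=a(t,z)dt+c(t,z)dY$ whose coefficients are smooth with bounded derivatives and whose readout is continuous [17]. Some regularity is necessary, because a measurable map can encode the whole record in one real number.

*Example 1.* Our running example is the two-level atom

$$S=I,\qquad L=\sqrt\kappa\,\sigma_-,\qquad H=\omega\sigma_z+\beta(\sigma_++\sigma_-),$$

where $\kappa>0$, $\omega,\beta\in\mathbb R$, $\sigma_+=E_{12}$, $\sigma_-=E_{21}$ and $\sigma_z=E_{11}-E_{22}$. The example in [1] has $H=0$.

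## 3. Two-photon filtering

We first state the results for two photons, where everything can be written out.

### 3.1. Two-photon states

A two-photon wavefunction has a Schmidt decomposition

$$\phi_2(t_1,t_2)=\sum_{j=1}^m\gamma_jf_j(t_1)f_j(t_2),$$

with orthonormal $f_j$, $\gamma_j>0$ and $m\le\infty$. The states of [1] have $m\le2$. Our lower bounds use the following property, which we define for any photon number.

**Definition 3.1.** A state with at most $n$ photons is *analytic* if there are a connected open set $\mathcal O\subset\mathbb C$ containing $[0,\infty)$ and a continuous weight $\varpi>0$ on $\mathcal O$ such that each $\phi_k$ extends to a holomorphic function in $L^2(\mathcal O^k,\nu^{\otimes k})$. Here $\nu$ is Lebesgue measure on $\mathbb R_+$ plus $\varpi$ times area measure on $\mathcal O$.

The state $\prod_jB^*(\xi_j)|0\rangle$ is analytic whenever the square-integrable pulses $\xi_j$ are real-analytic on $[0,\infty)$: take $\varpi(z)=e^{-|z|}/(1+\sum_j|\xi_j(z)|^2)$. Correlated Gaussian wavefunctions are also analytic: take a horizontal strip and $\varpi=1$.

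### 3.2. Two-photon quantum filter

Write $\mathcal D(x,v)=(Kx-L^*Sv)\,dt+(Lx+Sv)\,dY$.

**Theorem 3.2.** *Consider homodyne detection. If $m<\infty$, let $x,x_1,\dots,x_m,x_0\in\mathbb C^d$ solve*

$$dx=\mathcal D(x,0),\qquad dx_j=\mathcal D\big(x_j,\gamma_jf_j(t)x\big)\quad(1\le j\le m),\qquad dx_0=\mathcal D\Big(x_0,\sum_{j=1}^mf_j(t)x_j\Big),$$

*where $x$ starts at $\eta$ and the other vectors start at $0$. Then $\rho_t$ is the normalization of*

$$\Big(\tfrac12\int_t^\infty\!\!\int_t^\infty|\phi_2|^2\Big)xx^*+\sum_{j,k=1}^m\Big(\int_t^\infty f_j\bar f_k\Big)x_jx_k^*+x_0x_0^* .$$

*If the state is analytic, $m\le\infty$, and the system satisfies condition* (H) *of Subsection 4.3, then $q_{\min}(t)=2d(m+2)-2$ for every $t>0$.*

This is the case $r=m+2$ of Theorems 4.1 and 4.2, written in the basis $\Phi$, $B^*(f_j)|0\rangle$, $|0\rangle$.

*Example 2.* The atom of Example 1 satisfies (H) whenever $\beta\ne0$ (see Example 3). For two linearly independent Gaussian pulses it needs exactly $14$ real variables, while the ten matrix equations of [1] contain $64$. Now take the correlated pair

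$$\phi_2(t_1,t_2)\propto\exp\big(-a(t_1-t_0)^2-a(t_2-t_0)^2+2c(t_1-t_0)(t_2-t_0)\big),\qquad0<|c|<a.$$

The functions $\phi_2(t_1,\cdot)$ for distinct $t_1$ are linearly independent, so $m=\infty$. However weak the correlation, the atom has no finite-dimensional filter.

## 4. Multi-photon filtering

In this section we define the rank, derive the filter, establish its minimality and then turn to approximation.

### 4.1. Multi-photon states

Let $\Phi$ have at most $n$ photons. Its *rank* is

$$r=\dim\operatorname{span}\{B(f_1)\cdots B(f_k)\Phi:\ k\ge0,\ f_i\in L^2(\mathbb R_+)\}. \tag{4.1}$$

Suppose $\Phi=p(B^*(\xi_1),\dots,B^*(\xi_m))|0\rangle$ for a polynomial $p$ and linearly independent $\xi_j$. Annihilation operators act on $p$ as derivatives, so $r$ is the dimension of the span of all partial derivatives of $p$, a classical invariant [18].

| State | $p$ | $r$ |
|---|---|---|
| Fock state | $x_1^n$ | $n+1$ |
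| NOON state | $x_1^n+x_2^n$ | $2n$ |
| Repeated pulses | $\prod_jx_j^{n_j}$ | $\prod_j(n_j+1)$ |
| $n$ independent pulses | $x_1\cdots x_n$ | $2^n$ |

We need a Hilbert space $V\ni\Phi$ of dimension $r$ on which $b(t)$ is bounded.

If $r<\infty$, let $V$ be the span in (4.1). The map $f\mapsto B(f)|_V$ is bounded and antilinear, so $b(t)$ acts on $V$ as a square-integrable matrix function of $t$.

If $\Phi$ is analytic, let $\mathcal X$ be the Hilbert space of all sequences $(\phi_k)_{k\le n}$ of symmetric holomorphic functions in $L^2(\nu^{\otimes k})$. By the mean value inequality and Cauchy's formula, $b(t)$ is bounded on $\mathcal X$ and analytic in $t$ in operator norm. Each $\Pi_s$ is bounded on $\mathcal X$, and it is injective by the identity theorem. Let $V$ be the closed span in $\mathcal X$ of the vectors $b(t_1)\cdots b(t_k)\Phi$. These vectors have the same orthogonal complement in $\mathsf F$ as those in (4.1), so $\dim V=r$.

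### 4.2. Multi-photon filter

On $\mathbb C^d\otimes V$ define

$$A(t)=K-L^*S\,b(t),\qquad J(t)=L+S\,b(t).$$

**Theorem 4.1.** *Let $\Phi$ have at most $n$ photons and be analytic or of finite rank. Let $\psi_0=\eta\otimes\Phi$ and*

$$d\psi_t=A(t)\psi_t\,dt+J(t)\psi_t\,dY(t)\qquad\text{(homodyne detection)}, \tag{4.2}$$

$$d\psi_t=A(t)\psi_t\,dt+(J(t)-I)\psi_{t-}\,dY(t)\qquad\text{(photon counting)}. \tag{4.3}$$

*Then $\Psi_t=\Pi_t\psi_t$ almost everywhere. With the deterministic operator $Q_t=\Pi_t^*\Pi_t$ on $V$,*

$$\pi_t(X)=\frac{\langle\psi_t,(X\otimes Q_t)\psi_t\rangle}{\langle\psi_t,(I\otimes Q_t)\psi_t\rangle}.$$

*Proof.* Fix a step function $g$. Define matrices $N$ and $D$ by

$$\dot N=(K+\bar gL)N,\qquad N(0)=I,\qquad D=N^{-1}(\bar g-L^*)SN.$$

We claim that, for every $\Phi\in\mathsf F$, the partial inner product of $U(t)(\eta\otimes\Phi)$ with $e(g1_{[0,t]})$ equals

$$N(t)\sum_{k\ge0}\int_{0<t_1<\dots<t_k<t}D(t_k)\cdots D(t_1)\eta\otimes\Pi_tb(t_k)\cdots b(t_1)\Phi\ dt_1\cdots dt_k. \tag{4.4}$$

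For $\Phi=e(f)$, equation (2.1) shows that the partial inner product is $x(t)\otimes\Pi_te(f)$, where

$$\dot x=[K+\bar gL+(\bar g-L^*)Sf]x,\qquad x(0)=\eta.$$

The Dyson series of this equation is (4.4). Both sides of the claim are bounded linear functions of $\Phi$. For (4.4) this follows from the Cauchy–Schwarz inequality and

$$\sum_k\int_{0<t_1<\dots<t_k<t}\|\Pi_tb(t_k)\cdots b(t_1)\Phi\|^2=\|\Phi\|^2.$$

Exponential vectors are total, so the claim holds.

As a function of the record, $e(g1_{[0,t]})$ is $\exp(\int_0^tg\,dy-\frac12\int_0^tg^2)$ for homodyne detection and $\prod_ig(t_i)$ for photon counting. Put $v_t=\int\overline{e(g1_{[0,t]})}\,\psi_t\,d\mu_t$. Itô's formula in the first case, and summation over detection times in the second, give

$$\dot v=(A+\bar gJ)v=[K+\bar gL+(\bar g-L^*)Sb]v .$$

Hence $\Pi_tv_t$ also equals (4.4). The vectors $e(g1_{[0,t]})$ are total in $L^2(\mu_t)$, so $\Psi_t=\Pi_t\psi_t$. Now apply (2.2). ∎

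*Remark 2.* For the states of [1], put $\Phi_\alpha=\prod_{j\notin\alpha}B^*(\xi_j)|0\rangle$ for $\alpha\subset\{1,\dots,n\}$. Up to normalization, (4.2) is solved by $\psi=\sum_\alpha x_\alpha\otimes\Phi_\alpha$, where

$$dx_\alpha=\mathcal D\Big(x_\alpha,\sum_{j\in\alpha}\xi_j(t)x_{\alpha\setminus\{j\}}\Big).$$

Here $x_\emptyset$ starts at $\eta$ and the other vectors start at $0$.

### 4.3. Minimal dimension: the homodyne detection case

Some hypothesis on the system is needed, since $\rho_t$ is deterministic when $S=I$ and $L=0$. Let $F=K-\frac12L^2$, and let $Z$ be the commutant of $L$ in $M_d$.

**(H)** $F^\circ$ and $L^\circ$ generate $\mathfrak s$. In addition, either $\operatorname{Tr}(L^\circ S)\ne0$, or $S$ is scalar and $L^*\notin Z+[F,Z]$.

**Theorem 4.2.** *Consider homodyne detection and assume* (H). *For every analytic state of rank $r\le\infty$, every $\eta$ and every $t>0$,*

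$$q_{\min}(t)=2dr-2.$$

*Thus a finite-dimensional filter exists if and only if $r<\infty$. In that case (4.2), taken modulo complex scalars, is a minimal filter.*

The proof is in Appendix A.

*Example 3.* The atom of Example 1 satisfies (H) if $\beta\ne0$. Indeed, $F^\circ=a\sigma_z-\mathrm i\beta(\sigma_++\sigma_-)$ for some $a\in\mathbb C$, and

$$[\sigma_-,F]=2a\sigma_-+\mathrm i\beta\sigma_z,\qquad[\sigma_-,[\sigma_-,F]]=2\mathrm i\beta\sigma_- .$$

The generated algebra therefore contains $\mathbb C\sigma_-$, then $\mathbb C\sigma_z$, then $\mathbb C\sigma_+$. The space $Z+[F,Z]$ consists of lower triangular matrices, so it excludes $L^*$.

For $H=0$ the atom violates (H), but the exponential growth persists.

**Theorem 4.3.** *Let the atom of Example 1 have $H=0$ and start in its ground state. Let $\Phi\propto\prod_{j=1}^nB^*(\xi_j)|0\rangle$, with $n\ge3$ linearly independent real-analytic pulses. Under homodyne detection, for every $t>0$,*

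$$2^{n-3}\le q_{\min}(t)\le2^{n+2}-2.$$

The proof is in Appendix B.

### 4.4. Minimal dimension: the photon-counting case

The counterpart of (H) is the following condition.

**(C)** $L$ is invertible, $K^\circ$ and $L^{-1}K^\circ L$ generate $\mathfrak s$, and $\operatorname{Tr}(L^{-1}S)\operatorname{Tr}L\ne d\operatorname{Tr}S$.

**Theorem 4.4.** *Consider photon counting and assume* (C). *For every analytic state of rank $r\le\infty$, every $\eta$ and every $t>0$, we have $q_{\min}(t)=2dr-2$. If $r<\infty$, the minimum is attained by (4.3) modulo complex scalars.*

This is also proved in Appendix A. Both conditions hold for almost every system.

**Proposition 4.5.** *For each $d\ge2$ and each unitary $S$, conditions* (H) *and* (C) *hold for all $(L,H)$ outside a proper real algebraic set.*

*Proof.* The requirement $L^*\notin Z+[F,Z]$ follows from the linear independence of

$$I,L,\dots,L^{d-1},\quad[F,L],\dots,[F,L^{d-1}],\quad L^*, \tag{4.5}$$

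since the first $d$ of these matrices then span $Z$. After this replacement and clearing denominators, each requirement fails on a real algebraic set. It suffices to satisfy each one separately at a single point.

*Trace conditions.* Take $L$ diagonal in an eigenbasis of $S$, with generic eigenvalues. This gives the inequality in (C). If $S$ is not scalar, it also gives $\operatorname{Tr}(L^\circ S)\neq0$.

*Independence of (4.5).* Take $L=\sum_jE_{j+1,j}$ and $H=\lambda(E_{1d}+E_{d1})$. As $\lambda\to\infty$,

$$[F,L^k]/\lambda\to-\mathrm i(E_{1,d-k}-E_{k+1,d}),\qquad 1\le k<d.$$

These limits are nonzero, lie on distinct diagonals and have entry sum zero. The other matrices in (4.5) lie on distinct diagonals and have nonzero entry sums. So (4.5) is independent for large $\lambda$.

*Generation.* Let $H_0$ be real and diagonal with distinct nonzero gaps. Choose $X=(x_{jk})$ with $x_{jk}x_{kj}\notin\mathbb R$ for $j\ne k$. Real polynomials in $\operatorname{ad}(\mathrm iH_0)$, applied to $X^\circ$, give

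$$X_+=x_{jk}E_{jk}+x_{kj}E_{kj}\quad\text{and}\quad\mathrm iX_-=\mathrm i(x_{jk}E_{jk}-x_{kj}E_{kj}).$$

We have $[[X_+,\mathrm iX_-],X_+]=-4\mathrm ix_{jk}x_{kj}X_-$. Hence we obtain $\mathbb CX_-$, and then $\mathbb CX_+$ by bracketing with $\mathrm iH_0$. So $\mathrm iH_0^\circ$ and $X^\circ$ generate $\mathfrak s$.

Generation is an open condition, and $K/\lambda$ and $F/\lambda$ tend to $-\mathrm iH_0$ when $H=\lambda H_0$ and $\lambda\to\infty$. For (H), take $L=X$. For (C), take $L=I+\delta X$ with small $\delta>0$. The product of the $(j,k)$ and $(k,j)$ entries of $L^{-1}\mathrm iH_0L$ is then a positive multiple of $\delta^2x_{jk}x_{kj}$ plus $O(\delta^3)$, so it is not real. ∎

### 4.5. Approximate multi-photon filters

Call an estimate $\rho'_t$ an *$\varepsilon$-filter* if

$$\mathbb P\Big(\sup_{t\ge0}\tfrac12\|\rho_t-\rho_t'\|_1>\varepsilon\Big)\le\varepsilon,$$

where $\mathbb P$ is the true law of the record. Suprema are taken over rational times, which makes no difference for right-continuous versions. The next lemma is a relative of the fidelity submartingale property of quantum filters [19].

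**Lemma 4.6.** *Let the input be the unit vector $\Phi$. Compute $\rho_t'$ by (2.2) from another vector $\Phi'$, using an arbitrary state where the denominator vanishes. If $\|\Phi-\Phi'\|^2\le\varepsilon^3$, then $\rho'_t$ is an $\varepsilon$-filter, for every system and both measurement schemes.*

*Proof.* The partial trace contracts the trace norm, and the trace distance of two pure states is the sine of their angle. Hence

$$\big(\tfrac12\|\rho_t-\rho'_t\|_1\big)^2\le R_t:=\frac{\|\Psi_t-\Psi_t'\|^2}{\|\Psi_t\|^2}.$$

By linearity, $\|\Psi_t-\Psi_t'\|^2\mu_t$ is the unnormalized law of the record for the input $\Phi-\Phi'$. These measures are consistent in $t$, and $R_t$ is the density of their absolutely continuous part with respect to $\mathbb P$. So $R_t$ is a nonnegative supermartingale with $R_0=\|\Phi-\Phi'\|^2$. The maximal inequality gives $\mathbb P(\sup_tR_t>\varepsilon^2)\le\varepsilon$. ∎

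**Theorem 4.7.** *Let $n\ge2$ and $0<\varepsilon\le\frac12$. For every system and both measurement schemes, there is an $\varepsilon$-filter that integrates, at any time, at most $N$ linear equations in $\mathbb C^d$ with deterministic coefficients, where $N$ is as follows.*

*(a) For any state with at most $n$ photons, $N=\binom{n+m}{m}$. Here $m$ is any integer with $\sum_{j>m}\|B(f_j)\Phi\|^2\le\varepsilon^3$ for some orthonormal basis $(f_j)$.*

*(b) Let $\Phi\propto\prod_{j=1}^nB^*(\xi_j)|0\rangle$, where*

$$\xi_j(t)\propto\exp\big(-\tfrac14\Omega_j^2(t-t_j)^2+\mathrm i\omega_jt\big),\qquad 0<\Omega_-\le\Omega_j\le\Omega_+,\quad|\omega_j|\le\Omega_+,$$

*and the arrival times $t_j\ge0$ are arbitrary. Then $N\le n^{C\log(n/\varepsilon)}$.*

*(c) If, in (b), each unit interval contains at most $\lambda$ arrival times, then $N\le\exp\big(C\lambda\sqrt{\log(n/\varepsilon)}\big)$.*

*The constant $C$ depends only on $\Omega_\pm$.*

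*Proof.* (a) Such an $m$ exists because $\sum_j\|B(f_j)\Phi\|^2\le n$. Project $\Phi$ onto the Fock space of $f_1,\dots,f_m$. The result has rank at most $\binom{n+m}m$, and its squared error is at most $\varepsilon^3$ by Markov's inequality. Apply Theorem 4.1 and Lemma 4.6.

For (b) and (c), normalize the pulses and put

$$\delta=\tfrac12(\varepsilon/n)^{3/2},\qquad \ell=\log(1/\delta),\qquad T=C_1\sqrt\ell.$$

Divide $\mathbb R_+$ into cells of length $T$. Let $I_j$ be the union of the cell containing $t_j$ and its neighbours. For $C_1$ large enough, the norm of $\xi_j$ outside $I_j$ is at most $\delta/2$.

Bernstein's theorem [20, Theorem 8.2] says that a holomorphic function bounded by $M$ in the Bernstein ellipse of parameter $2$ of an interval is uniformly within $2M2^{-k}$ of a polynomial of degree at most $k$ on that interval. In the ellipse of $I_j$ we have $|\operatorname{Im}z|\le2T$, so $|\xi_j(z)|\le e^{C_2\ell}$. Hence there is $\xi_j'$ with $\|\xi_j-\xi_j'\|\le\delta$ that vanishes outside $I_j$ and is a polynomial of degree less than $m=O(\ell)$ on $I_j$.

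Use the notation of Remark 2 and put $\Phi'=\prod_jB^*(\xi_j')|0\rangle/\|\Phi_\emptyset\|$. Since $\|B^*(\xi_j)\chi\|\ge\|\chi\|$, we have $\|\Phi_\alpha\|\le\|\Phi_\emptyset\|$ for every $\alpha$. On vectors with fewer than $n$ photons, $B^*(\xi_j'-\xi_j)$ has norm at most $\sqrt n\,\delta$. Expanding the product gives

$$\|\Phi-\Phi'\|\le(1+\sqrt n\,\delta)^n-1\le2n^{3/2}\delta=\varepsilon^{3/2}.$$

By Lemma 4.6, the exact filter $\psi'_t$ for $\Phi'$ yields an $\varepsilon$-filter.

It remains to count equations. On a cell $[a,a+T)$ it suffices to propagate $\Pi_a\psi'_t$, because $\Pi_a$ commutes with $b(t)$ for $t>a$ and $\Pi_t\Pi_a=\Pi_t$. This vector lies in $\mathbb C^d\otimes V_a$, where

$$V_a=\operatorname{span}\{\Pi_aB(f_1)\cdots B(f_i)\Phi':\ i\geq0,\ \operatorname{supp}f_1,\dots,\operatorname{supp}f_i\subset[0,a+T]\}.$$

The space $V_a$ is invariant under $b(t)$ on the cell, and $\Pi_{a+T}$ maps it into $V_{a+T}$.

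Call pulse $j$ active if $I_j$ contains the cell, and let $k$ be the number of active pulses. A term that retains an earlier pulse is killed by $\Pi_a$. Later pulses are untouched by the annihilators and form a fixed factor. The active pulses, restricted to $(a,\infty)$, are piecewise polynomials on three cells, so they lie in a space of dimension $3m$. Therefore

$$\dim V_a\le\min\Big\{2^k,\binom{k+3m}{3m}\Big\}.$$

The second bound is at most $(n+1)^{3m}$, which proves (b). In case (c) we have $k\le\lambda(3T+1)$, and the first bound applies. ∎

*Remark 3.* Gaussian pulses with distinct parameters are linearly independent. For them, exact filtering of a generic system needs $2^{n+1}d-2$ variables, however small the overlaps are. At bounded photon flux, accuracy $1/n$ needs only $n^{o(1)}$ vector equations.

## 5. Conclusion

We have shown that, for analytic multi-photon states and almost every $d$-level system, the minimal filter dimension is $2dr-2$ under homodyne detection and under photon counting. The hierarchy of [1] can therefore be reduced to about the square root of its size and, generically, no further. Time-entangled states of infinite rank have no finite exact filter, although they have finite approximate ones. We have not determined the exact dimension for the undriven atom, the effect of detector inefficiency, or whether the bound in Theorem 4.7(b) can be made polynomial.

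## Appendix A. Proof of Theorems 4.2 and 4.4

The proof has four steps.

- **Step 1.** Write the filter as a matrix equation over a commutative algebra $\mathcal R$, and obtain the upper bound.
- **Step 2.** Show that variations of the record generate $\mathfrak{sl}_d(\mathcal R)$.
- **Step 3.** Show that past records reach $2dr-2$ dimensions' worth of rays.
- **Step 4.** Show that future records distinguish any two of these rays.

### Step 1

Let $\mathcal R$ be the norm-closed unital algebra generated by the operators $b(t)$ on $V$. It is commutative, and $\mathcal R=\mathbb C1\oplus\mathfrak m$, where $\mathfrak m$ is the closed ideal generated by the $b(t)$ and $\mathfrak m^{n+1}=0$. The map $a\mapsto a\Phi$ is injective with dense range in $V$, so $\dim\mathcal R=r$. Through this map we regard $\psi_t$ as an element of $\mathcal R^d$, with $\psi_0=\eta$.

Since $\Pi_s$ is injective on $V$,

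$$\langle a,a'\rangle_s=\langle\Pi_sa\Phi,\Pi_sa'\Phi\rangle$$

is a continuous inner product on $\mathcal R$. By Theorem 4.1, $\rho_s$ is the normalization of the Gram matrix $\operatorname{Gr}_s(\psi_s)=(\langle\psi_s^k,\psi_s^j\rangle_s)_{jk}$.

We use two elementary facts.

1. Finitely many elements of $\mathcal R$ generate a finite-dimensional algebra. Hence each $P\in GL_d(\mathcal R)$, and each map $\operatorname{Ad}P:X\mapsto PXP^{-1}$, satisfies a real polynomial equation with nonzero constant term.
2. Call $\psi\in\mathcal R^d$ *unimodular* if it is nonzero modulo $\mathfrak m$. It then has an invertible component, so a product of elementary matrices $I+aE_{jk}$, $j\ne k$, takes it to $(1,0,\dots,0)$. In particular, $\mathfrak{sl}_d(\mathcal R)\psi=\mathcal R^d$.

Put $\hat A=A-\frac12J^2$ for homodyne detection and $\hat A=A$ for photon counting. Modulo $\mathfrak m^2$ we have $\hat A=A_0+A_1b$. For photon counting, $A_0=K$. For homodyne detection,

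$$A_0=F,\qquad A_1=-L^*S-\tfrac12(LS+SL).$$

For homodyne detection we use the Doss–Sussmann transformation [17]. By Itô's formula, $\psi_t=e^{y(t)J(t)}\chi_t$, where

$$\dot\chi_t=e^{-xJ(t)}\big[\hat A(t)e^{xJ(t)}-\partial_te^{xJ(t)}\big]\Big|_{x=y(t)}\chi_t .$$

This defines $\psi_t$ continuously on all records. For piecewise smooth $y$ it solves $\dot\psi=(\hat A+\dot yJ)\psi$. For photon counting, continuity in the detection times is clear, and $J(t)$ is invertible by (C).

In both cases the propagators lie in $GL_d(\mathcal R)$. So $\psi_t$ is unimodular and $\Pi_t\psi_t\ne0$ for every record. If $r<\infty$, the ray $[\psi_t]\in\mathbb{CP}^{dr-1}$ is a filter in the sense of Definition 2.1. Thus $q_{\min}(t)\le2dr-2$.

Let $\dot M=\hat AM$ and $M(0)=I$. For $\tau>0$ and $\theta\in\mathbb R$ define

$$P(u)=\begin{cases}M(\tau)^{-1}e^{\theta J(\tau)}M(\tau),&u=(\tau,\theta)\quad\text{(homodyne detection)},\\ M(\tau)^{-1}J(\tau)M(\tau),&u=\tau\quad\text{(photon counting)}.\end{cases}$$

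For a *word* $w=(u_k,\dots,u_1)$ put $P(w)=P(u_k)\cdots P(u_1)$. The times in a word need not be ordered. For each $k$, $P(w)$ is analytic on a connected parameter space.

Call $w$ *ordered in $(a,a')$* if $a<\tau_1<\dots<\tau_k<a'$. For photon counting, $M(a')P(w)M(a)^{-1}$ is then the propagator for detections at the times $\tau_i$.

For homodyne detection, take the record that changes linearly by $\theta_i$ on $[\tau_i,\tau_i+\delta]$ and is constant elsewhere. For small $\delta>0$, its propagator has the same form with $P(u)$ replaced by

$$P_\delta(u)=M(\tau+\delta)^{-1}\,\Xi(1)\,M(\tau),$$

where $\Xi'(x)=[\delta\hat A(\tau+\delta x)+\theta J(\tau+\delta x)]\,\Xi(x)$ and $\Xi(0)=I$. This is smooth in $(u,\delta)$ up to $\delta=0$, and $P_0=P$.

### Step 2

Let $\mathfrak h$ be the closed real span of all $P(w)^{-1}\partial P(w)$, where $\partial$ is a partial derivative in one parameter of $w$. By the product rule, $\mathfrak h$ is the smallest closed real subspace that contains every $P(u)^{-1}\partial P(u)$ and is invariant under every $\operatorname{Ad}P(u)^{-1}$. By fact 1 it is also invariant under $\operatorname{Ad}P(u)$.

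Differentiating $\operatorname{Ad}(P(u)^{-1}P(u'))$ at $u'=u$ gives $[P(u)^{-1}\partial P(u),\mathfrak h]\subset\mathfrak h$. The set $\{X:[X,\mathfrak h]\subset\mathfrak h\}$ is a closed invariant subspace, so it contains $\mathfrak h$. Thus $\mathfrak h$ is a Lie algebra.

**Lemma A.1.** *Under* (H) *or* (C), *respectively, $\mathfrak h\supset\mathfrak{sl}_d(\mathcal R)$.*

*Proof.* Put $\mathfrak k=\mathfrak h\cap\mathfrak{sl}_d(\mathcal R)$. It contains $[\mathfrak h,\mathfrak h]$ and is invariant under $\operatorname{Ad}P(u)$.

*(i) Reduction modulo $\mathfrak m$.* For homodyne detection, $P^{-1}\partial_\theta P$ reduces to $e^{-\tau A_0}Xe^{\tau A_0}$ with $X=L$. For photon counting, $P^{-1}\partial_\tau P$ has the same form with $X=K-L^{-1}KL$. So the traceless parts of the reductions of $\mathfrak h$ include $(\operatorname{ad}A_0)^kX^\circ$ for all $k\ge0$.

By hypothesis, $A_0^\circ$ and $X^\circ$ generate $\mathfrak s$. The Lie algebra generated by the $(\operatorname{ad}A_0)^kX^\circ$ is therefore a nonzero ideal of $\mathfrak s$, hence all of $\mathfrak s$. Since $[\mathfrak s,\mathfrak s]=\mathfrak s$, reduction maps $\mathfrak k$ onto $\mathfrak s$.

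*(ii) The form of $\mathfrak k$.* Choose preimages in $\mathfrak k$ of a real basis of $\mathfrak s$. Their entries lie in a finite-dimensional unital subalgebra $\mathcal R'$. The Levi–Malcev theorem [21, Chapter III] states that the radical of a finite-dimensional real Lie algebra has a complementary subalgebra, and that any two such complements are conjugate under exponentials of elements of the nilradical.

Apply the existence statement to $\mathfrak k\cap\mathfrak{sl}_d(\mathcal R')$ and the conjugacy statement to $\mathfrak{sl}_d(\mathcal R')$. In both algebras the radical is the kernel of reduction. We obtain $G\equiv I$ modulo $\mathfrak m$ with $\mathfrak s\subset G^{-1}\mathfrak kG$.

The real associative algebra generated by $\operatorname{ad}\mathfrak s$ is closed under multiplication by $\mathrm i$ and acts irreducibly on $\mathfrak s$. By Burnside's theorem it is $\operatorname{End}_{\mathbb C}\mathfrak s$. It leaves $G^{-1}\mathfrak kG\subset\mathfrak s\otimes_{\mathbb C}\mathcal R$ invariant, so

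$$G^{-1}\mathfrak kG=\mathfrak s\otimes W$$

for a closed complex subspace $W\ni1$. Closure under brackets makes $W$ a subalgebra. We must show that $W=\mathcal R$.

*(iii) A first-order calculation.* Let $\ell$ be a continuous linear functional on $\mathcal R$ that vanishes on $W+\mathfrak m^2$, and put $\zeta(\tau)=\ell(b(\tau))$. Writing $a_0$ for the scalar part of $a$, the map

$$\varphi(a)=a_0+\epsilon\,\ell(a)$$

is an algebra homomorphism into $\mathbb C[\epsilon]/(\epsilon^2)$. Applied entrywise, it sends $\mathfrak s\otimes W$ onto $\mathfrak s$.

Define $C(\tau)\in M_d$ by $\varphi(M(\tau)G)=(I+\epsilon C(\tau))e^{\tau A_0}$. Then

$$\dot C=[A_0,C]+\zeta A_1, \tag{A.1}$$

$$\varphi(G^{-1}M^{-1}JMG)=e^{-\tau A_0}(L+\epsilon\Theta)e^{\tau A_0},\qquad\Theta=\zeta S+[L,C].$$

For photon counting, conjugation by $M^{-1}JM$ preserves $\mathfrak k$. Hence conjugation by $I+\epsilon L^{-1}\Theta$ preserves $\mathfrak s$, which forces $\Theta=cL$ for a scalar $c$. Taking traces gives

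$$\zeta\operatorname{Tr}S=c\operatorname{Tr}L,\qquad\zeta\operatorname{Tr}(L^{-1}S)=cd.$$

By (C), $\zeta=0$.

For homodyne detection, $M^{-1}JM\in\mathfrak h$. Hence $[L+\epsilon\Theta,\mathfrak s]\subset\mathfrak s$, which forces $\Theta$ to be scalar. Then $0=\operatorname{Tr}(L^\circ\Theta)=\zeta\operatorname{Tr}(L^\circ S)$, so $\zeta=0$ under the first alternative in (H).

Under the second alternative, $S$ is scalar. Then $[L,C]$ is scalar and traceless, so $C(\tau)\in Z$ for all $\tau$, and therefore $\dot C\in Z$. Since $A_1=-S(L^*+L)$, equation (A.1) gives $\zeta L^*\in Z+[F,Z]$. Again $\zeta=0$.

*(iv) Passing to all orders.* The functional $\ell$ vanishes on $1$, on every $b(\tau)$ and on $\mathfrak m^2$, so $\ell=0$. By the Hahn–Banach theorem, $W+\mathfrak m^2$ is dense in $\mathcal R$. Thus $(W\cap\mathfrak m)+\mathfrak m^2$ is dense in $\mathfrak m$. Taking $k$-fold products gives $\mathfrak m^k\subset\overline{W+\mathfrak m^{k+1}}$. Descending induction from $\mathfrak m^{n+1}=0$ yields $\mathfrak m\subset W$. ∎

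### Step 3

We use the maximal rank argument of accessibility theory; compare [22]. Let $\mathcal T(w)\subset\mathcal R^d$ be the real span of $P(w)\eta$, $\mathrm iP(w)\eta$ and all $\partial P(w)\eta$. For a concatenation of words,

$$\mathcal T(vw)=P(v)\mathcal T(w)+\operatorname{span}_{\mathbb R}\{\partial P(v)P(w)\eta\}.$$

Suppose $\dim\mathcal T(w)$ is bounded over all words, and take a word $w$ of maximal dimension. Then $P(v)^{-1}\partial P(v)P(w)\eta\in\mathcal T(w)$ for every $v$. By Lemma A.1 and fact 2,

$$\mathcal T(w)\supset\mathfrak hP(w)\eta=\mathcal R^d.$$

So, whether or not the dimensions are bounded, for each finite $N\le2dr-2$ some word has $\dim\mathcal T(w)\ge N+2$.

This inequality is witnessed by a nonzero minor, formed with continuous real functionals, which is analytic in $w$. It therefore also holds for some word ordered in $(0,t)$. In the homodyne case it persists when $P$ is replaced by $P_\delta$ with small $\delta>0$.

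Varying $N$ suitable parameters of this word gives an immersion into the projective space of $\mathcal R^d$, which is locally injective. Hence there is a continuous family of records $y_x\in\mathcal Y_t$, indexed by an open subset of $\mathbb R^N$, whose vectors $\psi_t(y_x)$ are pairwise non-proportional.

### Step 4

Let $z$ be a filter at time $t$, and fix $s>t$. The law of the record is equivalent to $\mu_s$, which is the product of a past and a future measure, each of full support. By Fubini's theorem and continuity in $y$, for almost every $y'$ we have $\rho_s(y,y')=h_s(z(y),y')$ for all $y$. If $z(y_1)=z(y_2)$, continuity of $\rho_s$ in $y'$ then gives

$$\rho_s(y_1,y')=\rho_s(y_2,y')\quad\text{for every }y'.$$

We show that this makes $\psi_t(y_1)$ and $\psi_t(y_2)$ proportional. For $G\in M_d(\mathcal R)$ put

$$\varrho_i(G)=\operatorname{Gr}_s\big(M(s)GM(t)^{-1}\psi_t(y_i)\big),\qquad\Delta=\varrho_1\operatorname{Tr}\varrho_2-\varrho_2\operatorname{Tr}\varrho_1 .$$

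The continuous real polynomial map $\Delta$ vanishes at $P(w)$ for all words ordered in $(t,s)$. In the homodyne case, let $\delta\to0$ to see this. By analyticity it vanishes for all words.

By fact 1, $k\mapsto\Delta(GP(u)^kG')$ is an exponential polynomial on $\mathbb Z$. If it vanishes for $k\ge0$, it vanishes identically. Applying this to one factor at a time shows that $\Delta$ vanishes on the group generated by the $P(u)$, and hence on its closure $\Gamma$ in $GL_d(\mathcal R)$.

By the Lie product formula, $\{X:e^{\mathbb RX}\subset\Gamma\}$ is a closed real subspace. It contains each $P(w)^{-1}\partial P(w)$, because

$$\exp\big(xP(w)^{-1}\partial P(w)\big)=\lim_{k\to\infty}\big(P(w)^{-1}P(w_{x/k})\big)^k,$$

where $w_{x/k}$ is $w$ with the relevant parameter shifted by $x/k$. Therefore

$$\Delta=0\ \text{ on }\Gamma,\qquad\text{and}\qquad\Gamma\supset\exp\mathfrak h. \tag{A.2}$$

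By Lemma A.1, $M(s)\Gamma M(s)^{-1}$ contains every elementary matrix. Put $\chi_i=M(s)M(t)^{-1}\psi_t(y_i)$. Then $\operatorname{Gr}_s(G\chi_1)$ and $\operatorname{Gr}_s(G\chi_2)$ are proportional for every product $G$ of elementary matrices.

By fact 2 we may assume that $\chi_1=(1,0,\dots,0)$. Taking $G=I$ gives $\chi_2=(c,0,\dots,0)$ for some $c\in\mathcal R$. Taking $G=I+aE_{21}$ gives

$$\frac{\|ca\|_s}{\|c\|_s}=\frac{\|a\|_s}{\|1\|_s}\qquad\text{for all }a\in\mathcal R .$$

On the finite-dimensional algebra $\mathbb C[c]$, multiplication by $c$ is therefore a multiple of a unitary, so it is diagonalizable. It is also a scalar plus a nilpotent. Hence $c\in\mathbb C$, as required.

It follows that the map $x\mapsto z(y_x)$, with $y_x$ from Step 3, is continuous and injective. By invariance of domain, $q\ge N$. Since $N\le2dr-2$ was arbitrary, both theorems follow. ∎

## Appendix B. Proof of Theorem 4.3

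For homodyne detection, Step 1, the construction of $\mathfrak h$ and (A.2) do not use (H). Step 1 gives the upper bound. For the lower bound, rescale time so that $\kappa=1$. We have

$$\mathcal R=\mathbb C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),\qquad b=\sum_j\xi_jx_j,$$

$$J=\sigma_-+b,\qquad\hat A^\circ=-\tfrac14\sigma_z-b(\sigma_++\sigma_-).$$

*A large subspace of $\mathfrak h$.* Call an analytic function $X(\tau)\in M_2(\mathcal R)$ *admissible* if $M^{-1}XM\in\mathfrak h$ for all $\tau$. Admissible functions form a real Lie algebra that contains $J$ and is closed under $\nabla X=\dot X+[X,\hat A]$.

Modulo $\mathcal RI$, which does not affect brackets,

$$\nabla J+\tfrac12J\equiv b\sigma_z,\qquad\nabla(b\sigma_z)\equiv\dot b\sigma_z-2b^2\sigma_++2b^2\sigma_- .$$

Bracketing $J$ twice with $b\sigma_z$ shows that $b^2\sigma_-$ is admissible. Bracketing $\dot b\sigma_z-2b^2\sigma_+$ with $b\sigma_z$ then shows that $b^3\sigma_+$ is admissible.

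Let $\mathcal I$ be the real space of functions $a(\tau)$ for which $a\sigma_+$ is admissible. If $a\in\mathcal I$, brackets with $b\sigma_z$ and then $J$ show that $ab\sigma_+$ and $ab\sigma_z$ are admissible. The identity

$$\nabla(a\sigma_+)=(\dot a+\tfrac12a)\sigma_+-ab\sigma_z$$

then gives $\dot a\in\mathcal I$. By the Leibniz rule, $\mathcal I$ is closed under multiplication by every derivative of $b$.

Put $\mathcal I_t=\{a(t):a\in\mathcal I\}$. By analyticity, $\mathcal I_t$ contains $b(\tau)^3$ and is closed under multiplication by $b(\tau)$, for every $\tau$. Its complex span thus contains the ideal $b(\tau)^3\mathcal R$.

Choose $\tau$ with $\xi_1\xi_2\xi_3(\tau)\ne0$. The elements $b(\tau)^3\prod_{j\in\alpha}x_j$, for $\alpha\subset\{4,\dots,n\}$, are linearly independent, as their terms divisible by $x_1x_2x_3$ show. So $\dim_{\mathbb R}\mathcal I_t\ge2^{n-3}$.

*Reachable vectors.* Let $\mathcal H$ be the connected Lie subgroup of $GL_2(\mathcal R)$ with Lie algebra $\mathfrak h$. It contains every $P_\delta(u)$, because these matrices are obtained by integrating the generator $\dot y\,M^{-1}JM\in\mathfrak h$.

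Repeat Step 3 with the real span of the $\partial P(w)$ in place of $\mathcal T(w)$. This gives $\delta>0$ and a word ordered in $(0,t)$ at which $w\mapsto P_\delta(w)$ is a submersion into $\mathcal H$. A local section yields a continuous family of records $y_a$, for $a$ near $0$ in $\mathcal I_t$, with

$$\psi_t(y_a)=(I+a\sigma_+)\psi=(\psi^1+a\psi^2,\ \psi^2).$$

The component $\psi^2$ is invertible, since the ground state is stationary modulo $\mathfrak m$.

*Distinguishing them.* Suppose $z(y_a)=z(y_{a'})$. Apply (A.2) with $G=\exp(M(t)^{-1}c\sigma_+M(t))$, $c\in\mathcal I_t$, and let $s\downarrow t$. The two Gram matrices are proportional and have the same nonzero $(2,2)$ entry, so

$$\|\psi^1+(a+c)\psi^2\|_t=\|\psi^1+(a'+c)\psi^2\|_t\qquad\text{for all }c\in\mathcal I_t .$$

The function $c\mapsto\|\psi^1+c\psi^2\|_t$ tends to infinity as $c\to\infty$, so it has no nonzero period. Hence $a=a'$. Invariance of domain gives $q\ge\dim\mathcal I_t\ge2^{n-3}$. ∎

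## References

[1] H. Song, G. Zhang and Z. Xi, *Continuous-mode multi-photon filtering*, SIAM J. Control Optim. 54 (2016), 1602; arXiv:1307.7367.

[2] L. Bouten, R. van Handel and M. R. James, *An introduction to quantum filtering*, SIAM J. Control Optim. 46 (2007), 2199.

[3] J. E. Gough, M. R. James, H. I. Nurdin and J. Combes, *Quantum filtering for systems driven by fields in single-photon states or superposition of coherent states*, Phys. Rev. A 86 (2012), 043819.

[4] B. Q. Baragiola and J. Combes, *Quantum trajectories for propagating Fock states*, Phys. Rev. A 96 (2017), 023819.

[5] A. Dąbrowska, G. Sarbicki and D. Chruściński, *Quantum trajectories for a system interacting with environment in N-photon state*, J. Phys. A 52 (2019), 105303.

[6] A. Dąbrowska and G. Sarbicki, *Quantum trajectories and output field properties for two-photon input field*, arXiv:2409.07428.

[7] J. E. Gough, M. R. James and H. I. Nurdin, *Quantum trajectories for a class of continuous matrix product input states*, New J. Phys. 16 (2014), 075008.

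[8] J. E. Gough and G. Zhang, *Generating nonclassical quantum input field states with modulating filters*, EPJ Quantum Technol. 2 (2015), 15.

[9] A. H. Kiilerich and K. Mølmer, *Input-output theory with quantum pulses*, Phys. Rev. Lett. 123 (2019), 123604.

[10] B. Q. Baragiola, R. L. Cook, A. M. Brańczyk and J. Combes, *N-photon wave packets interacting with an arbitrary quantum system*, Phys. Rev. A 86 (2012), 013811.

[11] M. Hazewinkel, S. I. Marcus and H. J. Sussmann, *Nonexistence of finite-dimensional filters for conditional statistics of the cubic sensor problem*, Systems Control Lett. 3 (1983), 331.

[12] N. H. Amini and J. E. Gough, *The estimation Lie algebra associated with quantum filters*, arXiv:1804.10575.

[13] A. Sarlette, C. Elouard and P. Rouchon, *Confinement to deterministic manifolds and low-dimensional solution formulas for continuously measured quantum systems*, arXiv:2503.08296.

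[14] T. Grigoletto, C. Pellegrini and F. Ticozzi, *Quantum model reduction for continuous-time quantum filters*, arXiv:2501.13885.

[15] J. Emerson, *Finite realizations and effective memory in nonlinear quantum filtering*, arXiv:2609.09663.

[16] K. R. Parthasarathy, *An Introduction to Quantum Stochastic Calculus*, Birkhäuser, 1992.

[17] H. J. Sussmann, *On the gap between deterministic and stochastic ordinary differential equations*, Ann. Probab. 6 (1978), 19; H. Doss, *Liens entre équations différentielles stochastiques et ordinaires*, Ann. Inst. H. Poincaré B 13 (1977), 99.

[18] A. Iarrobino and V. Kanev, *Power Sums, Gorenstein Algebras, and Determinantal Loci*, Springer, 1999.

[19] H. Amini, C. Pellegrini and P. Rouchon, *Stability of continuous-time quantum filters with measurement imperfections*, arXiv:1312.0418.

[20] L. N. Trefethen, *Approximation Theory and Approximation Practice*, SIAM, 2013.

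[21] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[22] B. Jakubczyk and E. D. Sontag, *Controllability of nonlinear discrete-time systems: a Lie-algebraic approach*, SIAM J. Control Optim. 28 (1990), 1.
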